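\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{brenier}{Brenier's theorem}
\newtheorem*{gluing}{Gluing lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\av}[1]{\overline{#1}}

\title{An exchange argument for optimal transportation\\ with infinitely many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pass's theorem that the quadratic transportation problem with a continuum of marginals has a unique solution, made up of the Brenier maps issuing from the Wasserstein barycenter. Exchanging pieces of two sample paths shows that an optimal path is a Lipschitz function, in the $L^1$ norm, of its time average. Absolute continuity of the barycenter, which is the hard step in earlier proofs, then follows from Markov's inequality. The argument needs neither bounded densities, nor bounded supports, nor continuity in time.
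\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main theorem of Pass \cite{P} on optimal transportation with infinitely many marginals.

With two marginals, the quadratic transportation problem asks for random vectors $X_1,X_2$ in $\R^n$, with prescribed laws, which make $E|X_1-X_2|^2$ as small as possible. Brenier \cite{bren} showed that if $X_1$ has a density, then the solution is unique in law and $X_2=Du(X_1)$ for a convex function $u$. Gangbo and \'Swi\c{e}ch \cite{GS} proved an analogue for $m$ marginals and the cost $\sum_{i,j}|x_i-x_j|^2$, and Agueh and Carlier \cite{ac} recognized the law of the average of the optimal $X_i$ as the Wasserstein barycenter of the marginals.

In Pass's problem a marginal $\mu_t$ is prescribed for each $t\in[0,1]$, and one minimizes
\begin{equation*}\tag{$MK_\infty$}
E\int_0^1\!\!\int_0^1|X_s-X_t|^2\,ds\,dt
\end{equation*}
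over measurable processes with $\law(X_t)=\mu_t$. His theorem \cite[Theorem 4.2.2]{P} says that the only way to do so is to draw a point $x$ from the barycenter $\mu^\infty$ of the $\mu_t$ and put $X_t=Du_t(x)$, where $Du_t$ is the Brenier map from $\mu^\infty$ to $\mu_t$. He assumes that $\mu_t$ is a continuous curve of measures on a bounded domain, with bounded densities for a set of times of positive measure. Theorem \ref{main} below has the same conclusion under weaker hypotheses.

The difficulty lies in showing that $\mu^\infty$ is absolutely continuous, so that Brenier's theorem applies to it. Pass approximates $\mu^\infty$ by barycenters of finitely many measures. He bounds their densities uniformly, using the regularity and optimality results of \cite{ac}, second derivatives of convex potentials, the Monge--Amp\`ere equation and Minkowski's determinant inequality. Kim and Pass \cite{KP} follow a similar plan on compact manifolds. Ma \cite{Ma} removes the need for bounded densities, by combining approximation and a Hessian identity with entropy-type functionals and a uniform integrability criterion. Han, Liu and Zhu \cite{HLZ} treat the case in which a positive fraction of the marginals have finite entropy by running the heat flow from the barycenter. Their argument is direct, but it rests on a substantial theorem, the dimensional evolution variational inequality for that flow. The last three papers also cover curved spaces, which we do not.

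We replace all of this by one inequality: two optimal processes $Y$ and $Y'$ satisfy, almost surely,
\begin{equation}\label{key}
\int_0^1|Y_t-Y'_t|\,dt\le n\,\Big|\int_0^1(Y_t-Y'_t)\,dt\Big|.
\end{equation}
It is proved by exchanging the two paths on a set of times and expanding a square. By \eqref{key}, paths whose averages lie in a null set spend much of their time in a space-time region of arbitrarily small volume, which absolutely continuous marginals do not allow. There is no approximation by finitely many marginals, no entropy, and no differentiation, either of transport maps or in the Wasserstein space.

The closest antecedent is an argument for finitely many marginals due to Kim and Pass \cite[Section 5]{KP}, developed for other costs by Brizzi, Friesecke and Ried \cite{BFR}. There, $c$-monotonicity shows that the $i$-th point of an optimal configuration is a Lipschitz function of the weighted average, with constant $1/\lambda_i$, where $\lambda_i$ is its weight. In a continuum each marginal has weight zero, and the maps $Du_t$ can be discontinuous for almost every $t$ (see Section \ref{sec:reg}). Inequality \eqref{key} is also a form of $c$-monotonicity. What is new, to our knowledge, is the choice of exchanged times, which gives a bound free of weights, and the covering argument showing that such an integrated bound is enough. The conclusion that $\mu^\infty$ is absolutely continuous under our hypotheses is due to Ma \cite{Ma}. The other steps adapt known arguments; they are proved in full and credited where they occur.

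Section 2 states the hypotheses and the textbook results that we use. Section 3 treats existence, uniqueness and regularity of the barycenter. Section 4 deduces the main theorem and the two supplements to it given in \cite{P}.

\section{Notation and assumptions}

Let $P_2(\R^n)$ be the space of probability measures on $\R^n$ with finite second moment, equipped with the quadratic Wasserstein distance $W_2$. A pair $(X,Y)$ of square integrable random vectors is an \emph{optimal coupling} if $E|X-Y|^2=W_2^2(\law X,\law Y)$; its joint law is then an \emph{optimal plan}. We write $|N|$ for the Lebesgue measure of a set $N$.

Throughout, $t\mapsto\mu_t$ is a Borel map from $[0,1]$ to $P_2(\R^n)$ with
\[
\int_0^1\!\int_{\R^n}|y|^2\,d\mu_t(y)\,dt<\infty .
\]
This includes every weakly continuous curve of measures on a bounded domain. We need only the weaker of the two regularity conditions in \cite{P}.

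\begin{assumptionA}
There is a Borel set $A\subseteq[0,1]$, of measure $a=|A|>0$, such that $\mu_t$ is absolutely continuous for all $t\in A$.
\end{assumptionA}

The main theorem of \cite{P} is proved there under Assumption B, which requires in addition that each of these $\mu_t$ have a bounded density.

A process $Y$, on any probability space $\Omega$, is \emph{admissible} if it is measurable on $[0,1]\times\Omega$ and $\law(Y_t)=\mu_t$ for all $t$. It is \emph{optimal} if it minimizes $(MK_\infty)$ among all admissible processes. By Fubini's theorem, $E\int_0^1|Y_t|^2dt$ has the same finite value for all admissible $Y$. For a square integrable path $y$, we write $\av y=\int_0^1y_t\,dt$. For any $z\in\R^n$,
\begin{equation}\label{var}
\int_0^1|y_t-z|^2dt=\int_0^1|y_t-\av y|^2dt+|\av y-z|^2 .
\end{equation}
Taking $z=y_s$ and integrating in $s$ shows that the cost in $(MK_\infty)$ is twice
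\[
C(Y):=E\int_0^1|Y_t-\av Y|^2dt .
\]
Taking $z=0$ then shows that $Y$ is optimal if and only if it maximizes $E|\av Y|^2$.

Apart from basic measure theory, we use the lower semicontinuity of $W_2$ under weak convergence \cite[Remark 6.12]{V} and the following two standard results.

\begin{brenier}[{\cite{bren}, \cite[Theorem 9.4]{V}}]
Let $\mu,\nu\in P_2(\R^n)$, with $\mu$ absolutely continuous. There is a convex function $u$, differentiable $\mu$ almost everywhere, such that every optimal coupling $(X,Y)$ of $\mu$ and $\nu$ satisfies $Y=Du(X)$ almost surely.
\end{brenier}

\begin{gluing}
Let $X$ have law $\nu\in P_2(\R^n)$, and let $U$ be uniform on $[0,1]$ and independent of $X$. There is a Borel map $f:[0,1]\times\R^n\times[0,1]\to\R^n$ such that, for every $t$, the pair $(X,f(t,X,U))$ is an optimal coupling of $\nu$ and $\mu_t$.
\end{gluing}

The second result is only a matter of measurability. Optimal plans $\gamma_t$ between $\nu$ and $\mu_t$ can be chosen to be Borel in $t$ \cite[Corollary 5.22]{V}. A Borel family of plans with first marginal $\nu$ can be written as $\gamma_t(dx,dy)=\nu(dx)\,\kappa(t,x,dy)$ for one Borel probability kernel $\kappa$ \cite[Corollary 7.27.1]{BS}. For any such kernel there is a Borel map $f$ such that $f(t,x,U)$ has law $\kappa(t,x,\cdot)$ for all $(t,x)$ \cite[Lemma 3.22]{K}.

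\section{Barycenters}

A \emph{barycenter} of the $\mu_t$ is a minimizer on $P_2(\R^n)$ of
\[
J(\nu)=\int_0^1W_2^2(\nu,\mu_t)\,dt .
\]

\subsection{Existence of the barycenter}

Existence is known in much greater generality \cite{LL}. Here the direct method suffices.

\begin{proposition}\label{exist}
A barycenter exists.
\end{proposition}

\begin{proof}
We have $J(\delta_0)<\infty$, and the triangle inequality gives
\[
\int_{\R^n}|x|^2d\nu=W_2^2(\nu,\delta_0)\le 2J(\nu)+2J(\delta_0).
\]
A minimizing sequence therefore has bounded second moments, so a subsequence converges weakly to a measure in $P_2(\R^n)$. By lower semicontinuity of $W_2$ and Fatou's lemma, the limit minimizes $J$.
\end{proof}

Next we relate barycenters to $(MK_\infty)$. For finitely many marginals this argument goes back to \cite{ce} and \cite{ac}; inequality \eqref{lower} is taken from \cite{P}.

\begin{proposition}\label{link}
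Let $Y$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that the law of $X$ is a barycenter and that $(X,Y_t)$ is an optimal coupling for almost all $t$. Then $Y$ is optimal and $\av Y=X$ almost surely.
\item[(ii)] If $Y$ is optimal, then the law of $\av Y$ is a barycenter and $(\av Y,Y_t)$ is an optimal coupling for almost all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every admissible process satisfies
\begin{equation}\label{lower}
C(Y)=\int_0^1E|Y_t-\av Y|^2dt\ \ge\ J(\law\av Y)\ \ge\ \min J .
\end{equation}
In case (i), identity \eqref{var} with $z=X$ gives
\[
C(Y)+E|\av Y-X|^2=\int_0^1E|Y_t-X|^2dt=\min J .
\]
By \eqref{lower}, $\av Y=X$ almost surely and $C(Y)=\min J$, so $Y$ is optimal.

A pair $(X,Y)$ as in (i) exists, by Proposition \ref{exist} and the gluing lemma. Hence $\min C=\min J$. For an optimal $Y$ both inequalities in \eqref{lower} are therefore equalities, which is (ii).
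\end{proof}

\subsection{Uniqueness of the barycenter}

The following is Pass's strict convexity argument \cite[Section 3.2]{P}, in condensed form.

\begin{proposition}\label{unique}
If Assumption A holds, there is only one barycenter.
\end{proposition}

\begin{proof}
Let $\nu_0,\nu_1$ be barycenters and put $\nu=\frac12(\nu_0+\nu_1)$. Averaging optimal plans from $\mu_t$ to $\nu_0$ and to $\nu_1$ gives
\[
W_2^2(\mu_t,\nu)\le\tfrac12W_2^2(\mu_t,\nu_0)+\tfrac12W_2^2(\mu_t,\nu_1).
\]
Since $J(\nu)\ge\min J$, equality holds for almost all $t$, and so for some $t\in A$. For this $t$ the averaged plan is optimal, and by Brenier's theorem it is concentrated on the graph of a map $F$. So are the two plans that were averaged, and thus $\nu_0=F_\#\mu_t=\nu_1$.
\end{proof}

Under Assumption A, we denote the barycenter by $\mu^\infty$.

\subsection{Regularity of the barycenter}\label{sec:reg}

We come to the two steps on which the proof turns. The first is inequality \eqref{key}, which does not require Assumption A.

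\begin{lemma}\label{exchange}
If $Y$ and $Y'$ are optimal processes on the same probability space, then almost surely
\[
\int_0^1|Y_t-Y_t'|\,dt\le n\,|\av Y-\av{Y'}| .
\]
\end{lemma}

\begin{proof}
Put $S=\frac12(Y+Y')$ and $V=\frac12(Y-Y')$. Let $\epsilon:[0,1]\times\Omega\to\{-1,1\}$ be any measurable function. Adjoin to $\Omega$ an independent fair sign $\sigma$, and define
\[
Z_t=S_t+\sigma\epsilon_tV_t .
\]
For each $t$ and $\omega$, one value of $\sigma$ gives $Z_t=Y_t$ and the other gives $Z_t=Y'_t$. Hence $Z$ is admissible. As $Y$ and $Y'$ are optimal,
\[
E|\av S|^2+E|\av{\epsilon V}|^2=E|\av Z|^2
\le\tfrac12E|\av Y|^2+\tfrac12E|\av{Y'}|^2=E|\av S|^2+E|\av V|^2 ,
\]
where both equalities are the parallelogram law. Thus
\begin{equation}\label{signs}
E|\av{\epsilon V}|^2\le E|\av V|^2 .
\end{equation}

Fix a coordinate $k$, and let $G$ be the event that $\int_0^1|V^k_t|\,dt>|\av V|$. Take $\epsilon_t=-1$ when $G$ occurs and $V_t^k<0$, and $\epsilon_t=1$ otherwise. Outside $G$ we have $\av{\epsilon V}=\av V$. On $G$, the $k$-th coordinate of $\av{\epsilon V}$ is $\int_0^1|V_t^k|\,dt$, so $|\av{\epsilon V}|>|\av V|$. By \eqref{signs}, $G$ has probability zero. Since $|V_t|\le\sum_k|V_t^k|$, summing over $k$ gives $\int_0^1|V_t|\,dt\le n|\av V|$ almost surely.
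\end{proof}

The integral in $t$ is essential. For $x\in[0,1]$, let $q_t(x)=\frac12x+\frac12\mathbf 1_{\{x>t\}}$, and let $\mu_t$ be the measure on $\R$ with quantile function $q_t$. Each $\mu_t$ has density at most $2$. The $q_t$ average to the identity, so the barycenter is uniform on $[0,1]$ and the $q_t$ are its Brenier maps. Yet $q_t$ has a jump for every $0<t<1$.

\begin{proposition}\label{ac}
If Assumption A holds, $\mu^\infty$ is absolutely continuous.
\end{proposition}

\begin{proof}
The gluing lemma and Proposition \ref{link}(i) provide an optimal process $Y$, with Borel paths, such that $\law(\av Y)=\mu^\infty$. Apply Lemma \ref{exchange} to two independent copies of $Y$. By Fubini's theorem, almost every sample path $y$ has the property that
\begin{equation}\label{good}
\int_0^1|Y_t-y_t|\,dt\le n\,|\av Y-\av y|\quad\text{almost surely.}
\end{equation}

Let $N\subseteq\R^n$ be a Borel set with $|N|=0$, and let $\delta>0$. Cover $N$ by countably many balls $B_i$, with diameters $d_i>0$ satisfying $\sum_id_i^n<\delta$, and then discard those with $\mu^\infty(B_i)=0$. For each remaining ball, choose a sample path $y^i$ which has property \eqref{good} and whose average lies in $B_i$. Surround these paths by tubes:
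\[
T=\bigcup_i\big\{(t,z)\in A\times\R^n:\ |z-y^i_t|\le 2nd_i/a\big\}.
\]
This is a Borel subset of $\R^{n+1}$, of volume
\begin{equation}\label{volume}
|T|\le a\,(4n/a)^n\sum_id_i^n .
\end{equation}

Almost surely on the event $\{\av Y\in B_i\}$, property \eqref{good} gives $\int_0^1|Y_t-y_t^i|\,dt\le nd_i$. By Markov's inequality, the times at which $|Y_t-y^i_t|>2nd_i/a$ then have measure at most $a/2$. At all other times in $A$, and so for a set of times of measure at least $a/2$, we have $(t,Y_t)\in T$. These events cover $\{\av Y\in N\}$ up to probability zero, so
\begin{equation}\label{time}
\frac a2\,\mu^\infty(N)\le E\int_A\mathbf 1_T(t,Y_t)\,dt
=\int_A\mu_t\big(\{z:(t,z)\in T\}\big)\,dt=:\pi(T).
\end{equation}
The last formula defines a finite Borel measure $\pi$ on $\R^{n+1}$. It is absolutely continuous, because almost every section of a null set is null and $\mu_t$ is absolutely continuous for $t\in A$. As $\delta\to0$, we have $|T|\to0$ by \eqref{volume}, and therefore $\pi(T)\to0$. Hence $\mu^\infty(N)=0$.
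\end{proof}

The same computation bounds the density of $\mu^\infty$ when the $\mu_t$, $t\in A$, have densities at most $K$. In that case $\pi(T)\le K|T|$, and any Borel set $N$ can be covered by balls with $\sum_id_i^n\le n^{n/2}|N|+\delta$. So \eqref{volume} and \eqref{time} give the bound $2(4n^{3/2})^nK/a^n$. This is weaker, by a dimensional factor, than the bound $K/a^n$ of \cite[Corollary 3.3.3]{P}. Neither bound enters the statement or the proof of the theorems below.

\section{Infinitely many marginals}

\subsection{Construction of the optimal process}

Suppose that Assumption A holds. By Proposition \ref{ac}, for every $t$ there is a Brenier map $Du_t$ from $\mu^\infty$ to $\mu_t$.

\begin{definition}\label{process}
The process $X^{opt}$ is defined on the probability space $(\R^n,\mu^\infty)$ by $X^{opt}_t(x)=Du_t(x)$, with representatives of the maps $Du_t$ chosen to be jointly Borel in $(t,x)$.
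\end{definition}

Such representatives exist. Let $f$ be given by the gluing lemma with $\nu=\mu^\infty$. For every $t$, Brenier's theorem shows that $f(t,x,r)=Du_t(x)$ for $\mu^\infty\otimes dr$ almost all $(x,r)$. We may therefore take $X_t^{opt}(x)=\int_0^1f(t,x,r)\,dr$, with the value $0$ where this integral does not converge absolutely.

\subsection{Proof of optimality and uniqueness}

\begin{theorem}\label{main}
Under Assumption A, the process $X^{opt}$ is optimal for $(MK_\infty)$, and $\int_0^1X_t^{opt}(x)\,dt=x$ for $\mu^\infty$ almost all $x$. It is the only optimizer: if $Y$ is any optimal process, then $\av Y$ has law $\mu^\infty$ and, for almost all $t$,
\begin{equation}\label{same}
Y_t=X_t^{opt}(\av Y)\quad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{proof}
For every $t$, the pair $(x,X_t^{opt}(x))$ is an optimal coupling of $\mu^\infty$ and $\mu_t$. Proposition \ref{link}(i) gives the first assertion. If $Y$ is optimal, Propositions \ref{link}(ii) and \ref{unique} show that $\law(\av Y)=\mu^\infty$ and that $(\av Y,Y_t)$ is an optimal coupling for almost all $t$. Since $\mu^\infty$ is absolutely continuous, Brenier's theorem gives \eqref{same} for each such $t$.
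\end{proof}

In \cite{P}, the probability space of $Y$ is identified with $(\R^n,\mu^\infty)$ by means of $\av Y$, and \eqref{same} is written as $Y_t=X_t^{opt}$. Some identification is unavoidable, as composing an optimizer with a measure preserving map yields another one.

We finish with the two supplements \cite[Theorems 4.2.3 and 4.2.4]{P}. The first removes the exceptional set of times.

\begin{theorem}
Suppose that Assumption A holds and that $t\mapsto\mu_t$ is continuous for $W_2$. If $Y$ is optimal and continuous in probability, then \eqref{same} holds for every $t$.
\end{theorem}

\begin{proof}
Given $t$, choose times $t_j\to t$ at which \eqref{same} holds. Along a subsequence, $Y_{t_j}\to Y_t$ almost surely, so by Fatou's lemma
\[
E|Y_t-\av Y|^2\le\liminf_jW_2^2(\mu^\infty,\mu_{t_j})=W_2^2(\mu^\infty,\mu_t).
\]
Thus $(\av Y,Y_t)$ is an optimal coupling, and Brenier's theorem applies.
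\end{proof}

The second says that the position at a single time determines the process.

\begin{theorem}[Monge solutions]
Suppose that Assumption A holds and that $\mu_{t_0}$ is absolutely continuous. Then for every $t$ there is a Borel map $F_t$, carrying $\mu_{t_0}$ to $\mu_t$, such that $X_t^{opt}=F_t(X_{t_0}^{opt})$ almost surely. The map $F_{t_0}$ can be taken to be the identity.
\end{theorem}

\begin{proof}
Let $Dv$ be the Brenier map from $\mu_{t_0}$ to $\mu^\infty$. The pair $(X^{opt}_{t_0}(x),x)$ is an optimal coupling of these measures, so $x=Dv(X_{t_0}^{opt}(x))$ for $\mu^\infty$ almost all $x$. As in \cite{P}, take $F_t=X_t^{opt}\circ Dv$ for $t\ne t_0$.
\end{proof}

\end{document}
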